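\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Rigidity of space-like self-shrinkers]{Rigidity of space-like self-shrinkers\\ by the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Xin proved that a space-like self-shrinker through the origin, closed in the Euclidean topology, is a plane if $|H|^2\le e^{\alpha z}$ for some $\alpha<1/8$. Here $z$ is the pseudo-distance function. We prove this by applying the second derivative test once, to one explicit function. The proof needs no integration, volume estimate, completeness theorem or Bernstein theorem, and it works for all $\alpha<1/2$. We also remove the assumption on the origin, and the exponent $1/2$ is then sharp.
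\end{abstract}

\maketitle

\section{Introduction}

Let $\R^{n+m}_m$ be $\R^n\times\R^m$ with the metric $\ip{\cdot}{\cdot}=|dx|^2-|dy|^2$. Throughout, $M$ is a smooth connected space-like $n$-dimensional submanifold without boundary, with position vector $F$ and mean curvature vector $H$. Put $z=\ip FF$, and write $|\xi|^2=-\ip\xi\xi\ge0$ for normal vectors $\xi$. We call $M$ a \emph{self-shrinker} if $H=-\frac12F^\perp$. We call it \emph{closed} if it is a closed submanifold in the Euclidean topology; proper immersions are also allowed.

\begin{thm}\label{A}
Let $M$ be a closed space-like self-shrinker. If $|H|^2\le Ce^{\alpha z}$ for some $C>0$ and $0\le\alpha<\frac12$, then $M$ is a linear $n$-plane.
\end{thm}

The main theorem of Liu and Xin \cite[Theorem 1.1]{LX} is the case $C=1$, $\alpha<\frac18$, under their standing assumption that $0\in M$. That assumption gives $z\ge0$, so nothing is lost by taking $\alpha\ge0$. Their second theorem \cite[Theorem 1.2]{LX} is the following statement with an additional growth condition on the Gauss map.

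\begin{thm}[Chen--Qiu \cite{CQ}]\label{B}
A space-like self-shrinker whose induced metric is complete is a linear $n$-plane.
\end{thm}

\subsection*{Previous proofs}
Liu and Xin prove their main theorem in four stages.
\begin{enumerate}
\item They quote the properness of $z$ from Jost and Xin \cite{JX}.
\item They bound the volume growth by a monotonicity formula and an iteration lemma.
\item They obtain $H=0$ from a weighted integral estimate.
\item They deduce flatness from the completeness theorem and the curvature estimate of \cite{JX}.
\end{enumerate}
The best range I know of is $\alpha<\frac16+\frac1{6\sqrt n}$, again with $0\in M$, due to Qiu and Sun \cite[Section 5]{QS}. They replace (2) by an elementary volume bound for graphs and refine (3) by co-area differential inequalities. They still use \cite{JX} for (4). Luo and Qiu gave another extension by the integral method, and Qiu \cite{Q} proved an Omori--Yau principle under the much stronger hypothesis $|H|\le C(z+1)$; see \cite{Ba} for both statements. Chen and Qiu proved Theorem \ref{B} by establishing an Omori--Yau principle for drift Laplacians.

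\subsection*{What is new}
The new ingredient is a purely local fact, Proposition \ref{key}: for $0<\beta<\frac14$ and an explicit $R=R(n,\beta)$, the function
\[
|H|\,e^{-\beta\sqrt{R^2+z^2}}
\]
has no positive local maximum on any space-like self-shrinker. This replaces stages (2) and (3). Stages (1) and (4) take only a few lines each.

The obstacle to a maximum principle argument is that a barrier depending on $z$ produces the error term $|\nabla z|^2=4z+16|H|^2$, which is as large as the available good term. However, at a maximum $\nabla z$ is an eigenvector of the shape operator in the direction $H$. The square of its eigenvalue cancels the main part of the error exactly, and the other eigenvalues absorb the rest. Splitting off one eigenvalue is a device familiar from gradient estimates such as those of Cheng and Yau \cite{CY}.

Sections \ref{prelim} and \ref{main} contain the whole proof of the main theorem of \cite{LX}, for all $\alpha<\frac12$, using only textbook facts. Section \ref{complete} gives a short proof of their second theorem. Section \ref{extra} goes beyond their setting: it removes the assumption $0\in M$ and shows that Theorem \ref{A} fails for $\alpha=\frac12$.

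\section{Preliminaries}\label{prelim}

The facts in this section are known, and we prove them all. For part (a) below, compare \cite{JX,QS}. Part (b) is the analogue of \cite[Corollary 2.8]{CM}.

\begin{lem}\label{graph}
If $M$ is closed or complete, it is the graph of a map $u:\R^n\to\R^m$ with $\|Du\|<1$ in the operator norm. Moreover:
\begin{itemize}
\item[(a)] If $0\in M$, then $z\ge0$, and there is $c>0$ such that $z\ge c|x|$ for $|x|\ge1$.
\item[(b)] If $F^\perp\equiv0$, then $u$ is linear.
\end{itemize}
\end{lem}

\begin{proof}
On nonzero tangent vectors $|dy|<|dx|$. So on $M$ the metric $|dx|^2$ dominates both $\frac12(|dx|^2+|dy|^2)$ and $|dx|^2-|dy|^2$, one of which is complete. Thus $x:(M,|dx|^2)\to\R^n$ is a local isometry from a complete manifold. It is therefore a covering, hence a diffeomorphism.

(a) Here $u(0)=0$, so $|u(x)|<|x|$ for $x\ne0$. Put $c=1-\max_{|x|=1}|u|>0$. For $|x|\ge1$, the Lipschitz bound along rays gives $|u(x)|\le|x|-c$. Hence $z=(|x|-|u|)(|x|+|u|)\ge c|x|$.

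(b) Since $F$ is tangent, $u(x)=Du(x)x$. So $u(0)=0$, and $u(tx)/t$ is constant for $t>0$. Letting $t\to0$ gives $u(x)=Du(0)x$.
\end{proof}

Now let $M$ be any space-like self-shrinker, with second fundamental form $B$. Split $F=T+N$ into tangent and normal parts, so that $N=-2H$. Define a function $Y$, a symmetric endomorphism $S$ of the tangent bundle, and the drift Laplacian $\cL$ by
\[
Y=|N|=2|H|,\qquad \ip{SU}{V}=\ip{B(U,V)}{N},\qquad \cL=\Delta-\tfrac12\nabla_T .
\]
Differentiating $F=T+N$ along a tangent vector $U$ gives
\begin{equation}\label{e1}
\nabla_UT=U+SU,\qquad \nabla^\perp_UN=-B(U,T).
\end{equation}
From the definitions and \eqref{e1},
\begin{equation}\label{e2}
\tr S=\tfrac12Y^2,\qquad \nabla (Y^2)=2ST,
\end{equation}
\begin{equation}\label{e3}
\nabla z=2T,\qquad |T|^2=z+Y^2,\qquad \cL z=2n+2\tr S-|T|^2=2n-z .
\end{equation}
Take the divergence of the second equation in \eqref{e1}, in an orthonormal tangent frame $e_i$. By the Codazzi equation,
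\[
\Delta^\perp N=-\nabla^\perp_TH-\sum_iB(e_i,e_i+Se_i)
=\tfrac12\nabla_T^\perp N+\tfrac12N-\sum_iB(e_i,Se_i).
\]
Pairing with $-N$ gives the standard identity (compare \cite[Proposition 3.1]{LX})
\begin{equation}\label{e4}
\tfrac12\cL (Y^2)=\tfrac12Y^2+|S|^2+|\nabla^\perp N|^2 .
\end{equation}
The normal metric is definite, so $|\nabla Y|\le|\nabla^\perp N|$ where $Y>0$. Hence
\begin{equation}\label{e5}
Y\cL Y\ge\tfrac12Y^2+|S|^2\qquad\text{where } Y>0 .
\end{equation}

\section{Proof of the main theorem}\label{main}

\begin{prop}\label{key}
Let $0<\beta<\frac14$, and put
\[
\delta=1-4\beta,\qquad R=2(n+2)^2/\delta^2,\qquad \psi(z)=\beta\sqrt{R^2+z^2}.
\]
On a space-like self-shrinker, $Ye^{-\psi(z)}$ has no positive local maximum.
\end{prop}

\begin{proof}
Suppose it has one, and compute at that point. The numbers
\[
a=\psi'(z)=\frac{\beta z}{(R^2+z^2)^{1/2}},\qquad
b=\psi''(z)=\frac{\beta R^2}{(R^2+z^2)^{3/2}}
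\]
satisfy
\begin{equation}\label{e6}
1-4a\ge\delta,\qquad az\ge0,\qquad b|z|\le|a|\le\frac{|z|}R,\qquad b\le\frac1R\le\frac{\delta^2}{16n}.
\end{equation}
A constant multiple of $e^{\psi(z)}$ touches $Y$ from above. So $\nabla Y=2aYT$ and $\cL Y/Y\le e^{-\psi}\cL e^{\psi}$. By \eqref{e3} and \eqref{e5}, the second relation gives
\begin{equation}\label{e7}
\frac12+\frac{|S|^2}{Y^2}\le a(2n-z)+4(a^2+b)|T|^2 .
\end{equation}
By \eqref{e2}, the first relation says that $ST=2aY^2\,T$.

Suppose $T\ne0$. Then $2aY^2$ is an eigenvalue of $S$. By \eqref{e2}, the other eigenvalues have sum $\frac12(1-4a)Y^2\ge\frac12\delta Y^2$. (For $n=1$ this is already impossible.) By the Cauchy--Schwarz inequality and \eqref{e6},
\[
\frac{|S|^2}{Y^2}\ge\Big(4a^2+\frac{\delta^2}{4n}\Big)Y^2\ge4(a^2+b)Y^2 .
\]
Insert this in \eqref{e7}. Since $|T|^2=z+Y^2$, all terms containing $Y$ cancel, and \eqref{e6} gives
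\begin{equation}\label{e8}
\tfrac12\le 2na-(1-4a)az+4bz\le|a|\,\big(2n+4-\delta|z|\big).
\end{equation}
If $T=0$, then \eqref{e7} gives $\frac12\le|a|(2n-|z|)$, so the outer inequality of \eqref{e8} still holds.

In both cases the last factor in \eqref{e8} must be positive, and so
\[
\frac12\le\frac{|z|\,(2n+4-\delta|z|)}{R}\le\frac{(n+2)^2}{\delta R}=\frac\delta2<\frac12,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} when $0\in M$]
By Lemma \ref{graph}, $M$ is an entire graph and $z\to+\infty$ as $|x|\to\infty$. Choose $\beta\in(\frac\alpha2,\frac14)$. Then
\[
Ye^{-\psi(z)}\le2\sqrt C\,e^{(\alpha/2-\beta)z}\longrightarrow0\qquad\text{as }|x|\to\infty .
\]
This continuous function has no positive maximum, by Proposition \ref{key}, so it vanishes identically. Hence $F^\perp\equiv0$, and $M$ is a linear $n$-plane by Lemma \ref{graph}(b).
\end{proof}

This completes the proof of \cite[Theorem 1.1]{LX}.

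\section{The complete case}\label{complete}

\begin{proof}[Proof of Theorem \ref{B} when $0\in M$]
We use a standard cutoff argument. The operator $\cL$ is symmetric for the measure $d\nu=e^{-z/4}d\mu$, where $d\mu$ is the induced volume. On the graph $d\mu\le dx$, so $\nu(M)<\infty$ by Lemma \ref{graph}(a).

Let $\eta=\max(1-d/r,0)$, where $d$ is the intrinsic distance from a fixed point. By completeness, $\eta$ has compact support. Multiply \eqref{e4} by $\eta^4$, use $|S|^2\ge(\tr S)^2/n=Y^4/(4n)$, and integrate by parts:
\begin{align*}
\int\eta^4\Big(\frac{Y^4}{4n}+|\nabla^\perp N|^2\Big)d\nu
&\le4\int\eta^3Y|\nabla^\perp N||\nabla\eta|\,d\nu\\
&\le\int\eta^4|\nabla^\perp N|^2d\nu+\frac4{r^2}\int\eta^2Y^2d\nu .
\end{align*}
Cancel the gradient terms and apply the Cauchy--Schwarz inequality to get
\[
\int\eta^4Y^4d\nu\le(16n)^2r^{-4}\,\nu(M).
\]
Letting $r\to\infty$ gives $Y\equiv0$, and Lemma \ref{graph}(b) applies.
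\end{proof}

\section{Removing the assumption on the origin, and sharpness}\label{extra}

The self-shrinker equation is not translation invariant, so $0\in M$ is a real assumption. We used it only to show that $z\to+\infty$ in Theorem \ref{A} and that $\nu(M)<\infty$ in Theorem \ref{B}. We now prove these two facts without it.

\begin{proof}[Proof of Theorem \ref{A} in general]
Where $z<0$, \eqref{e3} and the hypothesis give $-z\le Y^2\le4C$. So $z$ is bounded below. Suppose that $z$ does not tend to $+\infty$. Then there are points $q_k=(x_k,u(x_k))$ with $|x_k|\to\infty$ and $z(q_k)$ bounded. Passing to a subsequence, we may assume that $q_k/|x_k|$ converges to a vector $\ell$.

For $p\in M$ put $z_p=\ip{F-p}{F-p}$. Lemma \ref{graph}(a) does not use the self-shrinker equation, so it applies to the translate $M-p$. It shows that $z_p\to+\infty$ at infinity, and that
\[
h(p):=-2\ip\ell p=\lim_{k\to\infty}\frac{z_p(q_k)}{|x_k|}>0\qquad\text{for every }p\in M .
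\]
Now fix $p$. Since $\cL F=H-\frac12T=-\frac12F$, we have
\[
(\cL+\tfrac12)h=0,\qquad (\cL+\tfrac12)z_p=2n-\tfrac12z+\tfrac12z(p).
\]
The last expression is bounded above, so $(\cL+\frac12)(A-z_p)>0$ for a large constant $A>0$. The function $(A-z_p)/h$ is positive at $p$ and negative outside a compact set, so it attains a maximum $\lambda$. At that point $\phi=A-z_p-\lambda h$ attains its maximum value $0$. This contradicts $(\cL+\frac12)\phi>0$. Hence $z\to+\infty$, and the proof in Section \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} in general]
The Gauss equation gives
\[
\operatorname{Ric}(V,V)=\ip H{B(V,V)}+\sum_i|B(V,e_i)|^2\ge-\tfrac12\ip{SV}V .
\]
By \eqref{e1}, $\operatorname{Hess}(z/4)=\frac12(I+S)$. So $\operatorname{Ric}+\operatorname{Hess}(z/4)\ge\frac12$. A complete Riemannian manifold on which $\operatorname{Ric}+\operatorname{Hess}f$ has a positive constant lower bound satisfies $\int e^{-f}d\mu<\infty$ (Morgan \cite{M}; see also \cite{WW}). Hence $\nu(M)<\infty$, and the proof in Section \ref{complete} applies.
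\end{proof}

\subsection*{Theorem \ref{A} fails for $\alpha=\frac12$}
We use Halldorsson's shrinking curve \cite{H}. For a graph in $\R^2_1$, the self-shrinker equation is
\[
u''=\tfrac12(1-u'^2)(xu'-u).
\]
Take the solution with $u(0)=-1$ and $u'(0)=0$. All lines of slope $\pm1$ solve this equation, so $|u'|<1$ by uniqueness, and $u$ exists on all of $\R$. Its graph $\Gamma$ is a closed space-like self-shrinker.

For $n=1$, \eqref{e2} and \eqref{e3} give $\nabla (Y^2)=\frac12Y^2\nabla z$. At $x=0$ we have $Y=1$ and $z=-1$. Hence $|H|^2=\frac14e^{(z+1)/2}$ on $\Gamma$. Taking a product with $\R^{n-1}$ leaves $H$ unchanged and does not decrease $z$. So for all $n,m\ge1$,
\[
\Gamma\times\R^{n-1}\subset\R^{n+1}_1\subset\R^{n+m}_m
\]
is a closed space-like self-shrinker with $0<|H|^2\le e^{z/2}$. This example misses the origin, and I do not claim that $\frac12$ is optimal among self-shrinkers through the origin.

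\end{document}
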